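\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\df}{\,\mathrm{d}}
\DeclareMathOperator{\e}{e}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\deks}{s}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SL}{SL}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

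\title[A short proof of modularity for small hyperbolic knots]
{A short proof of the modularity of quantum invariants of small hyperbolic knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bettin and Drappeau proved Zagier's modularity conjecture for the hyperbolic knots with at most seven crossings, other than $7_2$. Their argument rests on a separate numerical saddle-point analysis of each knot, due to Ohtsuki and Yokota. We give a short proof in which this analysis is replaced by a single contour deformation, controlled by the concavity of the volume of an ideal tetrahedron. The only numerical information our estimates need about a knot is its volume to two decimal places.
\end{abstract}

\maketitle

\section{Introduction}

The Kashaev invariant $\langle K\rangle_N$ of a knot $K$ is the value at $e^{2\pi i/N}$ of the normalized colored Jones polynomial $J_{K,N}$~\cite{MM}. Together with its Galois conjugates, it defines a $1$-periodic function on the rationals,
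\[
\J_K(h/k):=J_{K,k}(e^{2\pi ih/k}),\qquad (h,k)=1,\ k\geq1.
\]
If $K$ is hyperbolic, the \emph{volume conjecture}~\cite{Kashaev} says that $\J_K(1/N)$ grows exponentially at the rate $\Vol(K)/2\pi$. The \emph{arithmeticity conjecture} refines this to a complete asymptotic series, involving the Chern--Simons invariant $\cs(K)$ and the invariant trace field $F_K$. For knots with at most seven crossings, this series was obtained by Andersen and Hansen~\cite{AH}, Ohtsuki~\cite{O5,O7}, and Ohtsuki and Yokota~\cite{OY}.

Zagier~\cite{Zagier2010} proposed that these asymptotics are a special case of a transformation law under $\SL_2(\Z)$. We use the formulation of~\cite{BD}, and write $\e(z):=e^{2\pi iz}$ and $F_{K,\alpha}:=F_K(\e(\alpha))$.

\begin{conj}[Zagier's modularity conjecture for $K$]\label{conj}
Let $\gamma\in\SL_2(\Z)$ with $\alpha:=\gamma(\infty)\in\Q$, and put $\hbar:=2\pi i/(x-\gamma^{-1}(\infty))$. There are numbers $D_{K,n}(\alpha)\in F_{K,\alpha}$, and a product $C_K(\alpha)$ of rational powers of elements of $F_{K,\alpha}$, such that
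\begin{equation}\label{eq:conj}
\frac{\J_K(\gamma x)}{\J_K(x)}=\Big(\frac{2\pi}{\hbar}\Big)^{3/2}e^{i(\Vol(K)-i\cs(K))/\hbar}\,C_K(\alpha)\Big(\sum_{0\leq n<M}D_{K,n}(\alpha)\hbar^n+O(|\hbar|^M)\Big)
\end{equation}
for every $M$, as $x\to+\infty$ in $\Q$. The implied constant depends only on $K$, $\alpha$, $M$ and the denominator of $x$.
\end{conj}

For $K=4_1$ the invariant is a sum of positive terms, and Laplace's method applies (see~\cite{BD,GZ}). For the other knots one has to account for exponentially large cancellation. The following is the main theorem of~\cite{BD}.

\begin{theorem}[Bettin--Drappeau]\label{th:1}
Conjecture~\ref{conj} is true for each hyperbolic knot $K\neq7_2$ with at most seven crossings. Moreover, one can take
\begin{equation}\label{eq:CK}
C_K(\alpha)=\e\Big(\frac{\nu_K}2\deks(\alpha)\Big)\,c^{\nu_K/2}\,\Lambda_{K,\alpha}^{1/c}\,\delta_K^{-1/2},
\qquad \Lambda_{K,\alpha}\in F_{K,\alpha},\quad \delta_K\in F_K .
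\end{equation}
Here $c$ is the denominator of $\alpha$, $\deks(\alpha)$ is the Dedekind sum, and $\nu_K$ is the integer in Figure~\ref{fig}.
\end{theorem}

The proof in~\cite{BD} establishes a reciprocity formula for the $q$-Pochhammer symbol by Abel--Plana summation, and then adapts the Poisson summation and saddle-point arguments of~\cite{O5,OY,O7}. Most of the difficulty lies in those three papers, of about 260 pages in all, where the hypotheses of both methods are verified knot by knot with the help of numerical computation.

We prove Theorem~\ref{th:1} without using any estimate from these works. We take from them only the finite sum expressing $\J_K$, and the fact that the hyperbolic structure is a critical point of the associated potential; see~\eqref{eq:state} and~\eqref{eq:mu}. We do not need the coordinates of that point, its Hessian, or any information about the other critical points. In their place we use one inequality
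\begin{equation}\label{eq:gap}
\Vol(K)>b_Kv_3,
\end{equation}
where $v_3=1.0149\ldots$ is the volume of the regular ideal tetrahedron and $b_K$ is the integer in Figure~\ref{fig}.

\begin{remark}
We obtain~\eqref{eq:conj} in the form~\eqref{eq:final}, which remains meaningful if $\J_K(x)=0$. As in~\cite{BD}, it is not claimed that $D_{K,0}(\alpha)\neq0$ for every $\alpha$. For $c=1$ this is clear from the proof, so the asymptotic expansion of $\langle K\rangle_N$ for our ten knots is a consequence of the argument rather than an input.
\end{remark}

\subsection{Outline of the paper and sketch of the proof}

In Section~\ref{sec:rec} we deduce the reciprocity formula of~\cite{BD} from the transformation law of Dedekind's $\eta$-function and the product formula for Faddeev's quantum dilogarithm. The use of Faddeev's function here goes back to~\cite{Kashaev}. Its behaviour at rational points and under $\SL_2(\Z)$ is well known (see~\cite{Dimofte,GK,Kopp,Wheeler}), and we claim no novelty for this section.

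In Section~\ref{sec:proof} we split the sum into intervals and residue classes, as in~\cite{BD}, and apply Poisson summation, as in~\cite{O5}. This leads to integrals with phases $V(z)+2\pi i\,n\cdot z$, $n\in\Z^m$. We push each contour along the gradient flow in the imaginary directions. Such flows already appear in~\cite{O5}, where their behaviour is worked out explicitly. Our main observation is that one need not know where the flow goes. By the differential inequality~\eqref{eq:lyap}, it is enough to bound a sum of volumes of tetrahedra at the points where the flow is slow. At such a point, either some tetrahedra are not positively oriented, and the sum is too small by~\eqref{eq:gap}, or $n=0$ and concavity applies.

The concavity argument is that of Casson and Rivin~\cite{Rivin}. It was applied to two-bridge links by Gu\'eritaud and Futer~\cite{GF}, and angle structures were used for the asymptotics of state integrals in~\cite{BGP}. For seven of the knots, our pairs of tetrahedra are modelled on the layers of the Sakuma--Weeks triangulation~\cite{SW}. A hypothesis of the type~\eqref{eq:gap} occurs in Pandey's work on surface bundles~\cite{Pandey}, and bounds by multiples of $v_3$ are used in~\cite{BD} to discard some real summands. Finally, our Galois argument for the coefficients is a condensed form of those in~\cite{BD,DG}.

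\section*{Notation}

We put $(q)_r:=\prod_{n=1}^r(1-q^n)$, $(u;q)_\infty:=\prod_{n\geq0}(1-uq^n)$ and $\St:=\{\lambda\in\C:0<\Re\lambda<1\}$. Logarithms and polylogarithms take their principal values. The symbol $\sim$ denotes an asymptotic expansion to all orders, locally uniform in the complex variables.

Let $\D(w):=\Im\Li_2(w)+\arg(1-w)\log|w|$ be the Bloch--Wigner function. We use the following classical facts~\cite[Chapter~I]{Zagier2007}. The function $\D$ is continuous, has the sign of $\Im w$, and satisfies $|\D|\leq v_3$, $\D(1/w)=-\D(w)$ and
\begin{equation}\label{eq:five}
\D(u)+\D(w)+\D\Big(\frac1{uw}\Big)=\D\Big(\frac{1-uw}{1-u}\Big)+\D\Big(\frac{1-uw}{1-w}\Big).
\end{equation}
If $\theta_1,\theta_2,\theta_3$ are arguments of $w$, $1/(1-w)$, $1-1/w$, and if $t$ is real, then
\[
\D(w)=\vol(\theta):=-\sum_{p=1}^3\int_0^{\theta_p}\log|2\sin t'|\df t',\qquad
\D(\e(t))=-2\int_0^{\pi t}\log|2\sin t'|\df t'.
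\]
For $\lambda\in\St$ we define
\[
f_\pm(\lambda):=-\int_0^\lambda\log(1-\e(\mp t))\df t=\mp\frac{\Li_2(\e(\mp\lambda))-\pi^2/6}{2\pi i}.
\]
From the definitions we have $\overline{f_+(\bar\lambda)}=f_-(\lambda)=-f_+(1-\lambda)$, and
\begin{equation}\label{eq:f}
f_\pm'(\lambda)=-\log(2\sin\pi\lambda)\pm\pi i(\lambda-\tfrac12),\qquad
\Re f_\pm(\lambda)+\Im\lambda\,\Im f'_\pm(\lambda)=\frac{\D(\e(\lambda))}{2\pi}.
\end{equation}

\section{A reciprocity formula for the $q$-Pochhammer symbol}\label{sec:rec}

\subsection{Faddeev's quantum dilogarithm}

For $\Re T>0$ and $0<\Re w<1+\Re(1/T)$, define $S_T(w)$ by
\[
\log S_T(w):=\int_{\R+i0}\frac{e^{wt}}{(e^t-1)(e^{t/T}-1)}\frac{\df t}t .
\]
This is holomorphic in $(T,w)$. If moreover $\Im T>0$, then summing the residues in the upper half-plane gives the classical product formula~\cite{Faddeev,FKV}
\begin{equation}\label{eq:prod}
S_T(w)=\frac{(\e(Tw);\e(T))_\infty}{(\e(w-1/T);\e(-1/T))_\infty}.
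\end{equation}

\begin{lemma}\label{lem:S}
Let $\beta\in[0,1]$, and let $B_n$ be the Bernoulli polynomials. For $w\in\St$ and real $T\to+\infty$,
\[
\log S_T(w+\beta/T)\sim\sum_{n\geq0}\frac{B_n(\beta)}{n!}\Big(\frac{2\pi i}T\Big)^{n-1}\Li_{2-n}(\e(w)).
\]
\end{lemma}

\begin{proof}
We integrate over the line $\Im t=\pi$. There $e^{wt}/(e^t-1)$ decays exponentially, and for $T\geq1$
\[
\frac{e^{\beta t/T}}{e^{t/T}-1}=\sum_{n=0}^M\frac{B_n(\beta)}{n!}\Big(\frac tT\Big)^{n-1}+O_M(|t/T|^M).
\]
It remains to note that $\int e^{wt}t^{n-2}(e^t-1)^{-1}\df t=(2\pi i)^{n-1}\Li_{2-n}(\e(w))$. This follows from the residue theorem if $\Im w>0$, and by analytic continuation in general.
\end{proof}

\subsection{The reciprocity formula}

Let $\gamma=(\begin{smallmatrix}a&b\\c&d\end{smallmatrix})\in\SL_2(\Z)$ with $c\geq1$, so that $\alpha=a/c$. We put
\[
X:=x+\frac dc,\qquad T:=cX,\qquad \omega:=\e(\alpha),\qquad \vartheta:=\e\Big(\frac{\deks(\alpha)}2+\frac18\Big).
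\]
Then $\hbar=2\pi i/X$ and $\gamma x=a/c-1/(cT)$. If $x\in\Q$ has denominator $k_0$ and $X>0$, then $\gamma x$ has denominator $k:=k_0T$. From now on $X\to+\infty$, and implied constants may depend on $\alpha$ and $k_0$. Following~\cite{BD}, we write
\[
[x]_r:=\den(x)^{-1/2}(\e(x))_r\qquad(0\leq r<\den(x)).
\]

\begin{theorem}\label{th:rec}
There are holomorphic functions $\Phi_s$ on $\St$, indexed by $s\in\Z/c\Z$ and depending only on $\alpha$ and $X$, with the following properties.
\begin{enumerate}
\item If $0\leq r<k$ and $r/T=L+\lambda$ with $L\in\Z$ and $0<\lambda<1$, then
\[
[\gamma x]_r=[x]_L\,\Phi_{ar-L}(\lambda).
\]
\item Put $u:=\e((s-\lambda)/c)$ and $h_s(\lambda):=\prod_{j=1}^c(1-\omega^ju)^{j/c}$. Then
\[
\Phi_s(\lambda)\sim\vartheta^{-1}e^{-Xf_+(\lambda)}(1-\e(-\lambda))^{-1/2}h_s(\lambda)\sum_{n\geq0}R_n(u)\hbar^n,
\]
where $R_0=1$, and the $R_n\in\Q(\omega)(u)$ are independent of $s$ and regular for $u^c\neq1$.
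\end{enumerate}
Furthermore, uniformly for $0\leq r<k$,
\begin{equation}\label{eq:crude}
\log|[\gamma x]_r|=-\frac X{2\pi}\D(\e(r/T))+o(X).
\end{equation}
\end{theorem}

\begin{proof}
For $1\leq j\leq c$, let $g_j\in\{1,\dots,c\}$ be congruent to $s+aj$ modulo $c$. We define
\[
\Phi_s(\lambda):=\vartheta^{-1}\e\Big(\frac X{24}+\frac1{24c^2X}\Big)\prod_{j=1}^cS_T(w_j),\qquad
w_j:=\frac{g_j-\lambda}c+\frac{1-j/c}T .
\]
To prove (1), fix $r$, $L$ and $s=ar-L$. Move $x$ slightly into the upper half-plane, and let $X$, $T$ and $\lambda=r/T-L$ vary with it. Put $q=\e(\gamma x)$ and $\tilde q=\e(x)$, so that $q^c=\e(-1/T)$ and $\tilde q^{\,c}=\e(T)$. Since $L+g_j\equiv a(r+j)$ and $ad\equiv1$ modulo $c$, we have $\e(w_j-1/T)=q^{r+j}$ and $\e(Tw_j)=\tilde q^{\,L+g_j}$. The $g_j$ are a permutation of $1,\dots,c$, so~\eqref{eq:prod} gives
\[
\prod_{j=1}^cS_T(w_j)=\frac{(\tilde q^{\,L+1};\tilde q)_\infty}{(q^{r+1};q)_\infty}
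=\frac{(\tilde q)_\infty}{(q)_\infty}\cdot\frac{(q)_r}{(\tilde q)_L}.
\]
Dedekind's formula $\eta(\gamma x)=\vartheta^{-1}\e(\frac{a+d}{24c})T^{1/2}\eta(x)$ for $\eta(x)=\e(x/24)(\tilde q)_\infty$ \cite[Theorem~3.4]{Apostol} can be written as
\[
\frac{(q)_\infty}{(\tilde q)_\infty}=\vartheta^{-1}T^{1/2}\e\Big(\frac X{24}+\frac1{24c^2X}\Big).
\]
Hence $(q)_r=T^{1/2}(\tilde q)_L\Phi_s(\lambda)$, and (1) follows by letting $x$ return to its rational value.

For (2) we apply Lemma~\ref{lem:S} to each factor, noting that $\e((g_j-\lambda)/c)=\omega^ju$. We use the distribution relation $\sum_j\Li_p(\omega^ju)=c^{1-p}\Li_p(\e(-\lambda))$, which is clear from the power series for $\Im\lambda<0$ and extends to $\St$. The terms $n=0$, together with $\e(X/24)$, give $e^{-Xf_+(\lambda)}$. The terms $n=1$ give
\[
\prod_{j=1}^c(1-\omega^ju)^{j/c-1/2}=(1-\e(-\lambda))^{-1/2}h_s(\lambda).
\]
The remaining terms and $\e(1/(24c^2X))=e^{\hbar/(24c^2)}$ give the series, because $\Li_p(w)\in\Q[1/(1-w)]$ for $p\leq0$.

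If the fractional part of $r/T$ lies in $[\eps,1-\eps]$, then (1), (2) and~\eqref{eq:f} give~\eqref{eq:crude} with error $O_\eps(1)$. Every other $r$ is within $\eps T+1$ of such a value. The numbers $\e(n\gamma x)$, $0<n<k$, are distinct $k$-th roots of unity other than $1$. Changing $r$ by this amount therefore changes $\log|[\gamma x]_r|$ by
\[
\ll\sum_{1\leq j\leq\eps T+1}\log(k/j)\ll X\eps\log(1/\eps)
\]
for large $X$. As $\eps$ is arbitrary and $\D$ is continuous, \eqref{eq:crude} follows.
\end{proof}

\section{Proof of Theorem~\ref{th:1}}\label{sec:proof}

Let $K$ be one of the ten knots in Figure~\ref{fig}. It has $m+3$ crossings and is described by a word $\sigma_0\sigma_1\cdots\sigma_m$ in the signs $\pm1$, with $\nu_K=\sum_j\sigma_j$. The inequality~\eqref{eq:gap} can be read off from the table; for the volumes, see~\cite{AHW}.

\begin{figure}[ht]
\[
\begin{array}{|c|l|r|c|c|l|}
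\hline
K&\sigma_0\cdots\sigma_m&\nu_K&\Vol(K)&b_K&(r_1,\dots,r_m)\\ \hline
4_1&{+}{-}&0&2.02\ldots&0&(n_1)\\
5_2&{-}{+}{+}&1&2.82\ldots&2&(n_2,\ n_1+n_2)\\
6_2&{-}{-}{+}{-}&-2&4.40\ldots&4&(n_2+n_3,\ n_2,\ n_1)\\
6_3&{-}{+}{-}{+}&0&5.69\ldots&4&(n_1,\ n_2,\ n_3)\\
7_5&{-}{+}{+}{-}{-}&-1&6.44\ldots&6&(n_1,\ n_2,\ n_3,\ n_3-n_4)\\
7_6&{+}{-}{-}{+}{-}&-1&7.08\ldots&6&(n_1',\ n_2',\ n_3,\ n_4')\\
7_7&{-}{+}{-}{+}{-}&-1&7.64\ldots&6&(n_1,\ n_2',\ n_3,\ n_4')\\ \hline
6_1&{-}{+}{+}{+}&2&3.16\ldots&3&(n_1,\ n_1+n_2,\ n_1+n_2+n_3)\\
7_3&{+}{+}{+}{-}{-}&1&4.59\ldots&4&(n_2-n_3-n_4,\ n_2-n_3,\ n_2,\ n_2-n_1)\\
7_4&{-}{-}{+}{-}{-}&-3&5.13\ldots&5&(n_1+n_2,\ n_2,\ n_3',\ (n_3+n_4)')\\ \hline
\end{array}
\]
\caption{The ten knots. The last column serves only for comparison with the formulae tabulated in~\cite[Section~3]{BD}, whose summation variables are here called $n_j$. We write $n'=\den(x)-1-n$, so that $[x]_n\overline{[x]}_{n'}=1$.}
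\label{fig}
\end{figure}

The first fact we quote is the state sum
\begin{equation}\label{eq:state}
\J_K(x)=\den(x)^{(3-m)/2}\sideset{}{^*}\sum_{0\leq r_1,\dots,r_m<\den(x)}\Pi(x;r).
\end{equation}
The star means that $\sigma_j(r_{j+1}-r_j)\geq0$ for $1\leq j<m$, and
\[
\Pi(x;r):=\prod_{j:\,\sigma_j=+}\frac{\overline{[x]}_{r_{j+1}}}{[x]_{r_j}\,\overline{[x]}_{r_{j+1}-r_j}}\
\prod_{j:\,\sigma_j=-}\frac{[x]_{r_j}}{[x]_{r_j-r_{j+1}}\,\overline{[x]}_{r_{j+1}}},
\]
where every symbol whose index involves $r_0$ or $r_{m+1}$ is omitted. These are the formulae of~\cite{Kashaev,O5,OY,O7} and their Galois conjugates, with the framing and chirality used in~\cite{BD}.

To the $3m-1$ symbols in $\Pi$ we attach affine forms on $\C^m$, which we call \emph{corners}:
\[
(\ell_{j,1},\ell_{j,2},\ell_{j,3}):=
\begin{cases}(z_j,\ z_{j+1}-z_j,\ 1-z_{j+1})&\text{if }\sigma_j=+,\\
(1-z_j,\ z_j-z_{j+1},\ z_{j+1})&\text{if }\sigma_j=-.\end{cases}
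\]
Again those involving $z_0$ or $z_{m+1}$ are omitted. We give the three corners the signs $\sigma_j,-\sigma_j,\sigma_j$, in this order. All corners take values in $(0,1)$ on the polytope
\[
P:=\{\xi\in(0,1)^m:\ \sigma_j(\xi_{j+1}-\xi_j)>0\text{ for }1\leq j<m\}.
\]
We always write $z=\xi+iy$ with $\xi,y\in\R^m$. Summing over the corners, we define
\[
V(z):=\sum_\ell f_{\sgn\ell}(\ell(z))\quad(\xi\in P),\qquad
W(z):=\frac1{2\pi}\sum_\ell\D(\e(\ell(z)))\quad(z\in\C^m).
\]
The function $W$ is bounded. By~\eqref{eq:f}, so is the imaginary part of the gradient $V'$, and
\begin{equation}\label{eq:WV}
W(z)=\Re V(z)+y\cdot\Im V'(z)\qquad(\xi\in P).
\end{equation}

The second fact we quote is that the complete hyperbolic structure gives a point $\mu=\xi_0+iy_0$ with
\begin{equation}\label{eq:mu}
\xi_0\in P,\qquad V'(\mu)=0,\qquad 2\pi V(\mu)=\Vol(K)-i\cs(K),\qquad \e(\mu_j)\in F_K\quad(1\leq j\leq m).
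\end{equation}
For $4_1$ one has $\mu=5/6$. For the other knots see \cite[\S5.1]{O5}, \cite[\S\S3.3, 4.3, 5.3]{OY} and \cite[\S\S3.3, 4.3, 5.3, 6.3, 7.3]{O7}, whose conventions are conjugate to ours; the general theory is in~\cite{Yokota}. As in~\cite{BD}, it is~\eqref{eq:mu} that fixes the real representative of $\cs(K)$. We put $v:=\Vol(K)/2\pi$, and by~\eqref{eq:gap} we can fix $v'$ with
\[
b_Kv_3/2\pi<v'<v.
\]

The next lemma is proved in Section~\ref{sec:extra}.

\begin{lemma}\label{lem:extra}
For $\xi\in[0,1]^m\smallsetminus P$ we have $2\pi W(\xi)\leq b_Kv_3$.
\end{lemma}

It follows that there is a compact neighborhood $Q\subset P$ of $\xi_0$ such that $W<v'$ on $[0,1]^m\smallsetminus Q$. Let $\chi:\R^m\to[0,1]$ be smooth, with compact support in $P$, and equal to $1$ on an open set $\Omega\supset Q$.

In the sum~\eqref{eq:state} for $\J_K(\gamma x)$, write $r=T(L+\xi)$ with $L\in\{0,\dots,k_0-1\}^m$ and $\xi\in[0,1)^m$. By~\eqref{eq:crude}, we have $|\Pi(\gamma x;r)|=e^{XW(\xi)+o(X)}$. We may therefore insert the weight $\chi(\xi)$, at the cost of an error $O(e^{Xv'+o(X)})$.

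Each index in $\Pi$ is a linear form $l(r)$, and $0<l(\xi)<1$ for $\xi\in P$. For such $\xi$, then, $r$ satisfies the starred condition if and only if $L$ does, and Theorem~\ref{th:rec}(1) gives
\[
\Pi(\gamma x;r)=\Pi(x;L)F_s(\xi),\qquad s=ar-L\in(\Z/c\Z)^m.
\]
Here $F_s(z)$ is obtained from $\Pi$ by replacing $[x]_{l(r)}$ with $\Phi_{l(s)}(l(z))$, and $\overline{[x]}_{l(r)}$ with $\overline{\Phi_{l(s)}(l(\bar z))}$. It is holomorphic on $P+i\R^m$. For fixed $L$ and $s$, the point $\xi=r/T-L$ runs through a translate $\Gamma_{L,s}$ of $X^{-1}\Z^m$. Thus
\begin{equation}\label{eq:split}
\J_K(\gamma x)=(k_0T)^{(3-m)/2}\sideset{}{^*}\sum_L\Pi(x;L)\sum_s\sum_{\xi\in\Gamma_{L,s}}\chi(\xi)F_s(\xi)+O(e^{Xv'+o(X)}).
\end{equation}
By Theorem~\ref{th:rec}(2),
\begin{equation}\label{eq:F}
F_s(z)\sim\vartheta^{\nu_K}e^{XV(z)}U(z)H_s(z)\sum_{n\geq0}\tilde R_n(u_s(z))\hbar^n,\qquad
u_s(z):=\Big(\e\Big(\frac{s_j-z_j}c\Big)\Big)_{1\leq j\leq m}.
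\end{equation}
The function $U$ collects the factors $(1-\e(\pm l(z)))^{\pm1/2}$, and depends only on $K$. The function $H_s$ collects the factors $h_{l(s)}(l(z))^{\pm1}$ and their conjugates. The $\tilde R_n$ are rational functions over $\Q(\omega)$, independent of $s$, and $\tilde R_0=1$.

The following lemma is the analytic core of the theorem. We prove it in Section~\ref{sec:main}.

\begin{lemma}\label{lem:main}
There are $\kappa>0$, $v''<v$ and a closed ball $\B\subset P$ centered at $\xi_0$ such that $\Re V(\xi+iy_0)\leq v-\kappa|\xi-\xi_0|^2$ on $\B$ and, uniformly over the translates $\Gamma$ of $X^{-1}\Z^m$,
\[
\sum_{\xi\in\Gamma}\chi(\xi)F_s(\xi)=X^m\int_\B F_s(\xi+iy_0)\df\xi+O(X^me^{Xv''}).
\]
\end{lemma}

In particular, the Hessian $V''(\mu)$ has negative definite real part. Laplace's method \cite[Theorem~7.7.5]{Hormander} gives
\begin{equation}\label{eq:laplace}
X^m\int_\B F_s(\xi+iy_0)\df\xi\sim
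\frac{X^{m/2}\vartheta^{\nu_K}e^{XV(\mu)}U(\mu)}{\det(-V''(\mu)/2\pi)^{1/2}}\,H_s(\mu)\sum_{n\geq0}\varphi_{n,s}\hbar^n,
\end{equation}
with the following coefficients. Put $z=\mu+t/(2\pi i)$, and write $2\pi i(V(z)-V(\mu))=\frac12t^\top Nt+\tilde V(t)$, with $N$ symmetric and $\tilde V(t)=O(|t|^3)$. Then, as formal series,
\begin{equation}\label{eq:wick}
\sum_{n\geq0}\varphi_{n,s}\hbar^n=\exp\Big(-\frac\hbar2\partial_t^\top N^{-1}\partial_t\Big)
\bigg[e^{\tilde V(t)/\hbar}\frac{U(z)H_s(z)}{U(\mu)H_s(\mu)}\sum_{n\geq0}\tilde R_n(u_s(z))\hbar^n\bigg]_{t=0}.
\end{equation}
Since $\e(\mu_j)\in F_K$, the entries of $N=V''(\mu)/(2\pi i)$ and the Taylor coefficients of $\tilde V$ lie in $F_K$, and so does $U(\mu)^2$. We define $\delta_K$ by
\[
\delta_K^{-1/2}:=\e\Big(\frac{3+\nu_K}8\Big)U(\mu)\det(-V''(\mu)/2\pi)^{-1/2}.
\]
The square of this number lies in $i^{3+\nu_K-m}F_K^\times$. This set is $F_K^\times$, because $\nu_K\equiv m+1\pmod2$.

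The expansion~\eqref{eq:laplace} does not depend on $L$, so the sum over $L$ in~\eqref{eq:split} reproduces $\J_K(x)$. Using $X^{3/2}=\e(3/8)(2\pi/\hbar)^{3/2}$, and setting $Z_n:=\sum_sH_s(\mu)\varphi_{n,s}$, we arrive at
\begin{equation}\label{eq:final}
\J_K(\gamma x)=\Big(\frac{2\pi}\hbar\Big)^{3/2}e^{XV(\mu)}\e\Big(\frac{\nu_K}2\deks(\alpha)\Big)c^{(3-m)/2}\delta_K^{-1/2}
\Big(\J_K(x)\sum_{n<M}Z_n\hbar^n+O(|\hbar|^M)\Big).
\end{equation}

\begin{lemma}\label{lem:arith}
If $Z_{n_0}\neq0$, then $Z_{n_0}^c$ and all the quotients $Z_n/Z_{n_0}$ belong to $F_{K,\alpha}$.
\end{lemma}

\begin{proof}
The points $u_s(\mu)$ are exactly the solutions of the system $u_j^c=\e(-\mu_j)$, $1\leq j\leq m$. Hence each $g\in\operatorname{Gal}(\overline\Q/F_{K,\alpha})$ acts on the indices $s$, by the rule $g(u_s(\mu))=u_{gs}(\mu)$. It acts by a translation, since it fixes $\e(1/c)$. Call a family $(a_s)$ of algebraic numbers \emph{equivariant} if $g(a_s)=a_{gs}$ for all $g$ and $s$. Such families are stable under sums, products, quotients and translations of $s$. They include the values at $u_s(\mu)$ of any rational function over $F_{K,\alpha}$ which is regular at these points.

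Thus $H_s(\mu)^c$ is equivariant. So is $\varphi_{n,s}$, by~\eqref{eq:wick}, because $\partial_{t_j}=-c^{-1}u_j\partial_{u_j}$ and the logarithmic derivatives of $UH_s$ in $t$ are fixed rational functions of $u_s(z)$ over $\Q(\omega)$. Next, shifting $j$ in the definition of $h_s$ gives
\[
h_{s+a}(\lambda)/h_s(\lambda)=(1-\omega u)\prod_{j=1}^c(1-\omega^ju)^{-1/c}=(1-\omega u)\,e^{f_+'(\lambda)/c}.
\]
It follows that adding $a$ to $s_j$ multiplies $H_s(z)$ by $e^{-\partial_jV(z)/c}$ times a fixed rational function of $u_s(z)$ over $\Q(\omega)$. Since $V'(\mu)=0$ and $(a,c)=1$, the family $H_{s+s'}(\mu)/H_s(\mu)$ is equivariant for every $s'$. Hence so is
\[
Z_n/H_s(\mu)=\sum_{s'}\varphi_{n,s+s'}\,H_{s+s'}(\mu)/H_s(\mu).
\]
Therefore $Z_{n_0}^c$ and $Z_n/Z_{n_0}$ are constant equivariant families, which means that they lie in $F_{K,\alpha}$.
\end{proof}

We now take $\Lambda_{K,\alpha}^{1/c}:=Z_{n_0}$ and $D_{K,n}(\alpha):=c^{(3-m-\nu_K)/2}Z_n/Z_{n_0}$, where the exponent of $c$ is an integer. (Should all the $Z_n$ vanish, take $\Lambda_{K,\alpha}=1$ and $D_{K,n}(\alpha)=0$.) For a given denominator, $\J_K(x)$ takes finitely many values. So~\eqref{eq:final} gives~\eqref{eq:conj} and~\eqref{eq:CK} whenever the quotient is defined. It remains to prove Lemmas~\ref{lem:extra} and~\ref{lem:main}.

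\subsection{Proof of Lemma~\ref{lem:extra}}\label{sec:extra}

We first sort the corners into \emph{singles}, \emph{triples} and \emph{cancelling pairs}, in one of two ways.

\smallskip
\noindent\emph{Case I: $K\neq6_1,7_3,7_4$.} We take the $m-1$ triples $(\ell_{j,1},\ell_{j,2},\ell_{j,3})$, $1\leq j<m$, and the two singles $\ell_{0,3}$ and $\ell_{m,1}$. In this case $b_K=2m-2$.

\smallskip
\noindent\emph{Case II: $K=6_1,7_3,7_4$.} Whenever $\sigma_{j-1}=\sigma_j$, the corners $\ell_{j-1,3}$ and $\ell_{j,1}$ add up to $1$, so their contributions to $W$ cancel. We set these pairs aside. What remains is
\[
\begin{array}{ll}
6_1:&\text{the singles } z_1,\ z_1,\ z_2-z_1,\ z_3-z_2;\\
7_3:&\text{the singles } 1-z_3,\ 1-z_3,\ z_3-z_2,\ z_2-z_1,\ z_3-z_4;\\
7_4:&\text{the singles } z_2,\ z_1-z_2,\ 1-z_3,\ z_3-z_4,\text{ and the triple }(z_2,\ z_3-z_2,\ 1-z_3).
\end{array}
\]
Counting the triple twice, each list has $b_K+1$ items.

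\smallskip
Now let $\xi\in[0,1]^m$. A single contributes at most $v_3$ to $2\pi W(\xi)$, and at most $0$ unless its fractional part lies in $(0,\frac12)$. The values $t_1,t_2,t_3$ of a triple add up to $1$, and $t_1,t_3\in[0,1]$. If $t_2\geq0$, the triple contributes $2\vol(\pi t_1,\pi t_2,\pi t_3)\in[0,2v_3]$, which is $0$ if some $t_p$ vanishes. If $t_2<0$, its contribution is the opposite of that of the non-negative triple $(1-t_1,-t_2,1-t_3)$. So a triple contributes at most $2v_3$, and at most $0$ unless its three values are positive.

In Case I with $m\geq2$, if $\xi\notin P$ then some triple has a non-positive value, whence $2\pi W(\xi)\leq(2m-2)v_3$. For $m=1$ we have $W(0)=W(1)=0$.

In Case II, suppose that $2\pi W(\xi)>b_Kv_3$; we show that $\xi\in P$. Every single has fractional part in $(0,\frac12)$, and the triple, if there is one, has positive values. For $7_4$ this gives $0<\xi_2<\frac12<\xi_3<1$, and then $\xi_2<\xi_1<1$ and $0<\xi_4<\xi_3$, as required. For $6_1$ and $7_3$, let $t_1,t_2,t_3$ be the fractional parts of the second, third and fourth singles in the list. The function $\D(\e(t))$ is concave on $[0,\frac12]$ and decreasing on $[\frac16,\frac12]$. If $t_1+t_2+t_3\geq1$, these three singles would therefore contribute at most $3\D(\e(\frac13))=2v_3$, contrary to our assumption. So the partial sums $t_1<t_1+t_2<t_1+t_2+t_3$ lie in $(0,1)$. They must then equal $\xi_1,\xi_2,\xi_3$ for $6_1$, and $1-\xi_3,1-\xi_2,1-\xi_1$ for $7_3$. For $7_3$ we also have $\xi_3>\frac12$, so that $0<\xi_4<\xi_3$ as before. Thus $\xi\in P$.\qed

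\subsection{Angles and volumes}\label{sec:angles}

By a \emph{triangle} of shape $w\in\C\smallsetminus\{0,1\}$ we mean a triple of angles $\theta\in(-\pi,2\pi)^3$, with sum $\pi$, which are arguments of $w$, $1/(1-w)$, $1-1/w$ in some order. Its volume is $\vol(\theta)=\D(w)$. We call it \emph{positive} if $\Im w>0$, which is the case as soon as one angle lies in $(0,\pi)+2\pi\Z$. Then all three angles lie in $(0,\pi)$, and they are the angles of the Euclidean triangle with vertices $0,1,w$. A triangle which is not positive has volume at most $0$.

For $\lambda\in\St$ we put
\[
\psi(\lambda):=\arg\sin\pi\lambda\in(-\tfrac\pi2,\tfrac\pi2),\qquad
\phi_\pm(\lambda):=\pi(\tfrac12-\Re\lambda)\pm\psi(\lambda)=\mp\Im f'_\pm(\lambda).
\]
Let $z\in P+i\R^m$. To a single with value $\lambda$ we attach the triangle of shape $\e(\lambda)$ with angles $(2\pi\Re\lambda,\phi_+(\lambda),\phi_-(\lambda))$. If it is positive, the sides opposite to these angles are proportional to
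\begin{equation}\label{eq:sides1}
|2\sin\pi\lambda|,\qquad e^{\pi\Im\lambda},\qquad e^{-\pi\Im\lambda}.
\end{equation}
For a triple with values $\lambda_1,\lambda_2,\lambda_3$ we put, with indices modulo $3$,
\[
w_p^\pm:=e^{\pi i\lambda_p}\Big(\frac{\sin\pi\lambda_{p-1}}{\sin\pi\lambda_{p+1}}\Big)^{\pm1},\qquad
\theta_p^\pm:=\pi\Re\lambda_p\pm\big(\psi(\lambda_{p-1})-\psi(\lambda_{p+1})\big).
\]
Since $\lambda_1+\lambda_2+\lambda_3=1$, the addition formula for the sine gives $1/(1-w_p^\pm)=w_{p\mp1}^\pm$. So $\theta^+$ and $\theta^-$ are triangles, and we attach both to the triple. If $\theta^\pm$ is positive, its sides are proportional to
\begin{equation}\label{eq:sides3}
|2\sin\pi\lambda_1|,\qquad |2\sin\pi\lambda_2|\,e^{\mp\pi\Im\lambda_3},\qquad |2\sin\pi\lambda_3|\,e^{\pm\pi\Im\lambda_2}.
\end{equation}
For $u=\e(\lambda_1)$ and $w=\e(\lambda_2)$, the relation~\eqref{eq:five} reads $\sum_p\D(\e(\lambda_p))=\D(w_2^-)+\D(w_1^+)$. Hence $2\pi W(z)$ is the total volume of the triangles at $z$. There are $2m=b_K+2$ of them in Case~I, and $b_K+1$ in Case~II.

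\begin{lemma}\label{lem:angles}
There are $\eps,\kappa>0$ such that the following hold for all $z\in P+i\R^m$.
\begin{enumerate}
\item If $W(z)>v'$ and $|\Im V'(z)+2\pi n|<\eps$ for some $n\in\Z^m$, then $n=0$ and all the triangles at $z$ are positive. In particular, all the triangles at $\mu$ are positive.
\item If all the triangles at $z$ are positive, then
\[
W(z)\leq v+y_0\cdot\Im V'(z)-\kappa|\xi-\xi_0|^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For the corner $\ell=\ell_{j,p}$ write $\phi_{j,p}:=\phi_{\sgn\ell}(\ell(z))$, and let $\phi_{j,p}:=0$ if this corner is omitted. From the definition of the corners and their signs,
\[
-\Im\partial_jV(z)=\Theta_j-\Theta_j',\qquad\Theta_j:=\phi_{j,1}+\phi_{j,2},\qquad\Theta'_j:=\phi_{j-1,2}+\phi_{j-1,3}.
\]
So $|\Theta_j-\Theta_j'-2\pi n_j|<\eps$ for $1\leq j\leq m$. If $(\ell_{j,1},\ell_{j,2},\ell_{j,3})$ is one of our triples, then $\Theta_j=\theta_3^{-\sigma_j}$ and $\Theta'_{j+1}=\theta_1^{\sigma_j}$. Thus one of them is an angle of $\theta^+$, and the other is an angle of $\theta^-$.

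Let $2\beta:=2\pi v'-b_Kv_3>0$. The function $\vol$ is continuous on the closed simplex of angles and vanishes on its boundary. We can therefore choose $\eps\in(0,1)$ so that any triangle of volume greater than $\beta$ has all its angles in $(\eps,\pi-\eps)$.

In Case I, the $2m$ numbers $\Theta_j,\Theta'_j$ are angles of the $2m$ triangles, one for each. The two triangles containing $\Theta_j$ and $\Theta'_j$ have total volume greater than $2\beta$, since the others have total volume at most $b_Kv_3$. Hence one of $\Theta_j,\Theta_j'$ lies in $(\eps,\pi-\eps)$, and the other then lies in $(0,\pi)+2\pi\Z$. So both triangles are positive, both angles lie in $(0,\pi)$, and $n_j=0$.

In Case II, each triangle has volume greater than $2\beta$, so all angles lie in $(\eps,\pi-\eps)$. If $\sigma_{j-1}\neq\sigma_j$, each of $\Theta_j,\Theta'_j$ is an angle or a sum of two angles. If $\sigma_{j-1}=\sigma_j$, then $\phi_{j,1}-\phi_{j-1,3}=\pi(1-2\Re\ell_{j,1}(z))\in(-\pi,\pi)$, and each of $\phi_{j,2},\phi_{j-1,2}$ is an angle or $0$. In both situations $|\Theta_j-\Theta_j'|\leq2\pi-\eps$, and so $n_j=0$.

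The last assertion follows because $W(\mu)=v$ and $V'(\mu)=0$.

(2) On the open simplex of angles, in the coordinates $\theta_1,\theta_2$, the Hessian of $\vol$ has determinant $1$ and diagonal entries $-(\cot\theta_p+\cot\theta_3)<0$. It is thus negative definite. So if $\theta^0$ is a positive triangle with sides $\rho_p$, which are proportional to $\sin\theta^0_p$, there is $\kappa_0>0$ such that
\begin{equation}\label{eq:tangent}
\vol(\theta)\leq\vol(\theta^0)-\sum_{p=1}^3(\theta_p-\theta_p^0)\log\rho_p-\kappa_0|\theta-\theta^0|^2
\end{equation}
for all positive $\theta$. We add up these inequalities, with $\theta$ running through the triangles at $z$, and $\theta^0$ through those at $\mu$.

Let $\Delta$ denote the increment from $\mu$ to $z$, and for each corner put
\[
E_\ell:=-\log|2\sin\pi\ell(\mu)|\ \Delta\Re\ell-\Im\ell(\mu)\ \Delta\psi(\ell).
\]
By~\eqref{eq:sides1}, the linear term of~\eqref{eq:tangent} for a single $\ell$ is $2\pi E_\ell$. By~\eqref{eq:sides3}, the two linear terms for a triple $(\ell_1,\ell_2,\ell_3)$ add up to $2\pi$ times
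\[
-\sum_p\log|2\sin\pi\ell_p(\mu)|\,\Delta\Re\ell_p
+\Im\ell_3(\mu)\,\Delta\big(\psi(\ell_1)-\psi(\ell_3)\big)
+\Im\ell_2(\mu)\,\Delta\big(\psi(\ell_1)-\psi(\ell_2)\big).
\]
This equals $\sum_pE_{\ell_p}$, because $\sum_p\Im\ell_p(\mu)=0$. For a cancelling pair, the two values of $E_\ell$ are opposite. So all the linear terms add up to $2\pi\sum_\ell E_\ell$. Now by~\eqref{eq:f}, for either sign,
\[
E_\ell=\Re f'_\pm(\ell(\mu))\,\Delta\Re\ell+\Im\ell(\mu)\,\Delta\Im f'_\pm(\ell),
\]
and therefore
\[
\sum_\ell E_\ell=(\xi-\xi_0)\cdot\Re V'(\mu)+y_0\cdot\Delta\Im V'=y_0\cdot\Im V'(z).
\]
Finally, $2\pi\Re\lambda$ is an angle for a single, and $2\pi\Re\lambda_p=\theta_p^++\theta_p^-$ for a triple. These real parts determine $\xi$ affinely, so $|\xi-\xi_0|^2\ll\sum|\theta-\theta^0|^2$. This proves (2).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}\label{sec:main}

Let $\B_\rho$ be the closed ball of center $\xi_0$ and radius $\rho$. Choose $\rho>0$ so small that $\B_{3\rho}\subset Q$ and that all the triangles at $\xi+iy_0$ are positive for $\xi\in\B_{2\rho}$. Lemma~\ref{lem:angles}(2) and~\eqref{eq:WV} give
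\begin{equation}\label{eq:local}
\Re V(\xi+iy_0)\leq v-\kappa|\xi-\xi_0|^2\qquad(\xi\in\B_{2\rho}).
\end{equation}
We take $\B:=\B_\rho$. If $\Gamma=\zeta+X^{-1}\Z^m$, Poisson summation gives
\begin{equation}\label{eq:poisson}
\sum_{\xi\in\Gamma}\chi(\xi)F_s(\xi)=X^m\sum_{n\in\Z^m}\e(-Xn\cdot\zeta)I_n,\qquad
I_n:=\int_P\chi(\xi)F_s(\xi)\e(Xn\cdot\xi)\df\xi.
\end{equation}
The size of $F_s(z)\e(Xn\cdot z)$ is governed by $G_n(\xi,y):=\Re V(\xi+iy)-2\pi n\cdot y$. By the Cauchy--Riemann equations and~\eqref{eq:WV},
\begin{equation}\label{eq:G}
\nabla_yG_n=-\Im V'-2\pi n,\qquad G_n-y\cdot\nabla_yG_n=W.
\end{equation}

We claim that there are $v''<v$ and smooth maps $Y_n:P\to\R^m$, supported in a fixed compact subset of $\Omega$ and uniformly bounded in $C^1$, such that $Y_0=y_0$ on $\B$ and
\begin{equation}\label{eq:claim}
G_n(\xi,Y_n(\xi))\leq v''\qquad\text{for all $\xi\in P$, except when $n=0$ and $\xi\in\B$.}
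\end{equation}

Put $Q_n:=Q$ for $n\neq0$, and $Q_0:=\{\xi\in Q:|\xi-\xi_0|\geq2\rho\}$. Let $\chi_n:P\to[0,1]$ be smooth, with compact support in $\Omega$, and equal to $1$ on $Q_n$. We take the same function for all $n\neq0$, and we require $\chi_0$ to vanish on $\B$. For large $|n|$ it is enough to put $Y_n:=\chi_n\,n/|n|$, since then
\[
G_n(\xi,Y_n(\xi))\leq W(\xi)+\chi_n(\xi)\big(\sup|\Im V'|-2\pi|n|\big)\leq v'.
\]

This leaves finitely many $n$, and we fix one. There are $v^*<v$ and $C>0$ such that
\begin{equation}\label{eq:slow}
W(\xi+iy)\leq v^*+C|\nabla_yG_n(\xi,y)|^2\qquad(\xi\in Q_n,\ y\in\R^m).
\end{equation}
Indeed, as $W$ is bounded, we need only consider points where $|\nabla_yG_n|$ is smaller than a constant of our choice. At such a point, Lemma~\ref{lem:angles} shows that either $W\leq v'$, or $n=0$ and $W\leq v+|y_0|\,|\nabla_yG_0|-4\kappa\rho^2\leq v-\kappa\rho^2$.

For each $\xi\in P$, consider the flow
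\[
\dot y=-\nabla_yG_n(\xi,y).
\]
The vector field is smooth and bounded, so the flow exists for all times and depends smoothly on $\xi$. If $n\neq0$, we start it at $y(0)=0$. If $n=0$, we let $y(0)$ be a smooth function of $\xi$ which equals $y_0$ on $\B_{2\rho}$ and vanishes outside $\B_{3\rho}$. The function $g(t):=G_n(\xi,y(t))$ is non-increasing. For $\xi\in Q_n$, \eqref{eq:G} and~\eqref{eq:slow} give
\begin{equation}\label{eq:lyap}
\frac{\mathrm d}{\mathrm dt}\Big(\frac{|y|^2}2+Cg\Big)=W-g-C|\nabla_yG_n|^2\leq v^*-g.
\end{equation}
The integral of the right-hand side over $[0,t]$ is at most $t(v^*-g(t))$. Hence
\[
(t+C)(g(t)-v^*)\leq\tfrac12|y(0)|^2+C(g(0)-v^*),
\]
and the right-hand side is bounded on $Q_n$. So there is a time $t_n$ such that $g(t_n)\leq(v+v^*)/2$ for all $\xi\in Q_n$.

We put $Y_n(\xi):=y(t_n\chi_n(\xi))$. On $Q_n$ we have just bounded $G_n(\xi,Y_n(\xi))$. Elsewhere it is at most $g(0)$. Outside $Q$ we have $g(0)=W(\xi)<v'$, while for $n=0$ and $\xi\in\B_{2\rho}\smallsetminus\B$ we have $g(0)\leq v-\kappa\rho^2$ by~\eqref{eq:local}. This proves~\eqref{eq:claim}.

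Since $\chi=1$ on $\Omega$, the integrand of $I_n$ extends holomorphically to $\Omega+i\R^m$. By Stokes' theorem, we may move the domain of integration to the graph $\{\xi+iY_n(\xi)\}$. For $n=0$, \eqref{eq:F} and~\eqref{eq:claim} then give
\[
I_0=\int_\B F_s(\xi+iy_0)\df\xi+O(e^{Xv''}).
\]
For $n\neq0$, before moving the contour, we integrate by parts $m+1$ times in a variable $\xi_j$ for which $|n_j|$ is largest. This gains a factor $O((X|n|)^{-m-1})$. By~\eqref{eq:F} and Cauchy's estimates for $F_se^{-XV}$, the derivatives of $F_s$ of order at most $m+1$ are $O(X^{m+1}e^{X\Re V})$ on compact sets. Hence $I_n\ll|n|^{-m-1}e^{Xv''}$ by~\eqref{eq:claim}. Summing over $n$ in~\eqref{eq:poisson} proves Lemma~\ref{lem:main}, and with it Theorem~\ref{th:1}.\qed

\begin{remark}
The knot $7_2$ is out of reach here, as it is in~\cite{BD}. Its word ${-}{+}{+}{+}{+}$ leaves five singles after cancellation, whereas $\Vol(7_2)=3.33\ldots<4v_3$.
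\end{remark}

\end{document}
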